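\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqL}{\stackrel{\mathcal L}{=}}
\newcommand{\Gd}{G^{\mathrm{dom}}}
\newcommand{\Gr}{G^{\mathrm{ran}}}
\DeclareMathOperator{\tr}{tr}
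\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Classification of the symmetry groups of\\ operator fractional Brownian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operator fractional Brownian field (OFBF) is a Gaussian random field from $\R^m$ to $\R^n$ which has stationary increments and scales by matrices in both its domain and its range. The linear maps of the domain, and those of the range, that preserve its law form two compact groups. Didier, Meerschaert and Pipiras determined which pairs of groups occur for $n=1$ and for $m=n=2$, and left the general case open. The problem is solved here for all $m$ and $n$. The domain group must be determined by its orbits, the range group must be a product of orthogonal, unitary and symplectic groups, and the only constraint linking the two is whether the domain group contains $-I$. This is deduced from a characterization of the groups of \emph{joint} symmetries, which act on the domain and the range simultaneously. The proofs reduce a field to a Hermitian matrix function on a sphere by means of its spectral measure, and then use the exponents to remove unwanted symmetries. As a special case, the symmetry groups of operator fractional Brownian motions are listed and counted in every dimension.
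\end{abstract}

\section{Introduction}\label{s:intro}

A random field $X=\{X(t)\}_{t\in\R^m}$ with values in $\R^n$ is called an operator fractional Brownian field (OFBF) if
\begin{itemize}
\item[(i)] it is centered and Gaussian;
\item[(ii)] it is operator self-similar;
\item[(iii)] its increments are stationary.
\end{itemize}
Property (ii) asks for real square matrices $E$ and $H$, the \emph{exponents}, such that
\begin{equation}\label{e:oss}
\{X(c^Et)\}_{t\in\R^m}\eqL\{c^HX(t)\}_{t\in\R^m},\qquad c>0,
\end{equation}
where $\eqL$ is equality of finite-dimensional distributions. We make the usual standing assumptions. The field is continuous in probability. It is \emph{proper}, meaning that $X(t)$ has an invertible covariance matrix for $t\ne0$. Finally, the eigenvalues $h_k$ of $H$ and $e_l$ of $E$ satisfy
\begin{equation}\label{e:adm}
0<\operatorname{Re}(h_k)<\operatorname{Re}(e_l)\qquad\mbox{for all }k,l.
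\end{equation}
A pair $(E,H)$ with property \eqref{e:adm} will be called \emph{admissible}. For $m=1$ and $E=1$, one obtains the operator fractional Brownian motions (OFBMs) of Didier and Pipiras \cite{DP11}. For constructions and representations when $m>1$, see \cite{BMS07,LX11,BDP14}.

Our subject is the linear symmetries of these fields. The \emph{domain} and \emph{range symmetry groups} are
\begin{equation}\label{e:domran}
\Gd(X)=\{A\in GL(m):X(A\,\cdot)\eqL X\},\qquad
\Gr(X)=\{B\in GL(n):BX\eqL X\}.
\end{equation}
The first describes the anisotropy of the field, and the second the extent to which its components can be told apart. They also govern identifiability. Hudson and Mason \cite{HM82} showed that the exponent of an operator self-similar process is determined exactly up to the Lie algebra of its symmetry group. Didier, Meerschaert and Pipiras \cite{DMP17} proved the corresponding statements for fields, for $H$ when $E$ is fixed and for $E$ when $H$ is fixed.

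Which groups can occur? For a probability measure on $\R^m$, Billingsley \cite{B66} proved that the symmetry group of a full measure is compact, and Meerschaert and Veeh \cite{MV95} identified the possible groups as the maximal ones. Here a compact group $G\subseteq GL(m)$ is \emph{maximal} if it contains every linear map $A$ such that $Ax\in Gx$ for all $x$. The analogous problem for norms is treated in \cite{GL79}. For OFBMs, Didier and Pipiras \cite{DP12} expressed $\Gr$ as an intersection of centralizers and classified it for $n=2$ and $n=3$. The closest work to ours is that of Didier, Meerschaert and Pipiras \cite{DMP18}. They characterized the domain groups of OFBFs through maximality and the range groups through centralizers. They also found that the two groups cannot be chosen independently, and determined the possible pairs $(\Gd,\Gr)$ for $n=1$ and for $m=n=2$. The description of the pairs in general dimension was left open there and, to our knowledge, has remained so.

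We give this description for all $m$ and $n$ (Theorem \ref{t:pairs}). Write $U(k,\F)$ for $O(k)$, $U(k)$ or $Sp(k)$ according as $\F$ is $\R$, $\C$ or the quaternions $\Hq$. A pair $(G,K)$ of compact groups occurs if and only if $G$ is maximal, $K$ is conjugate to a product
\begin{equation}\label{e:K_intro}
U(k_1,\F_1)\times\dots\times U(k_r,\F_r)
\end{equation}
whose $i$th factor acts on $\ell_i$ copies of $\F_i^{k_i}$, and
\begin{equation}\label{e:parity}
\begin{array}{ll}
\mbox{if }-I\in G, & \mbox{every factor has $\F_i=\R$ or $\ell_i\ge2$};\\[2pt]
\mbox{if }-I\notin G, & \mbox{some factor has $\F_i\neq\R$ or $\ell_i\ge2$}.
\end{array}
\end{equation}
Every such pair is attained by a field with a smooth, positive definite spectral density. Taking $m=1$ classifies the symmetry groups of OFBMs in all dimensions.

The groups \eqref{e:domran} miss symmetries that move the domain and the range together, such as the relation $X(A\,\cdot)\eqL AX$ satisfied by isotropic vector fields. We therefore work with the \emph{full symmetry group}
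\begin{equation}\label{e:full}
\cG(X)=\{(A,B)\in GL(m)\times GL(n):X(A\,\cdot)\eqL BX\}.
\end{equation}
It is the direct product of a scaling group and a compact group $\Gamma(X)$, whose Lie algebra measures the non-uniqueness of the \emph{pair} of exponents (Proposition \ref{p:structure}). Our main result, Theorem \ref{t:main}, states that a compact group is of the form $\Gamma(X)$ if and only if it satisfies an orbit condition that we call \emph{saturation}. The classification of pairs is a consequence.

The starting point is the method of \cite{DP11}. There, two spectral representations of a rescaled OFBM are compared, and the uniqueness of the spectral measure forces the spectral density to be generated by scaling from a single Hermitian matrix on the positive half-line and from its complex conjugate on the negative one. Time-reversibility is then equivalent to this matrix being real. For fields, the matrix is replaced by data on a sphere, as in the polar representation of \cite{DMP18}. We apply the same comparison to all of \eqref{e:full}, and treat the complex conjugation between antipodal points as one more symmetry. It is this extra symmetry that produces \eqref{e:parity}.

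Imposing a given group on a field is easy. The difficulty is to avoid imposing a larger one. If the group is transitive on the sphere, the spherical data consist of one matrix, and it can happen that every choice of this matrix brings unwanted symmetries (Example \ref{ex:twist}). These have to be broken by the exponents. We show, by Sard's theorem, that a generic pair of exponents is compatible with only countably many larger groups. A generic spectral density then excludes all of them at once.

Section \ref{s:prelim} collects notation and algebraic facts, and defines saturated groups. Section \ref{s:spectral} relates symmetries to the spectral measure. Full symmetry groups are characterized in Section \ref{s:full}, and pairs of domain and range groups in Section \ref{s:pairs}. The countability result is proved in Appendix \ref{a:count}.

\section{Preliminaries}\label{s:prelim}

This section fixes the notation, recalls some classical facts and introduces the condition that appears in the main theorem.

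\subsection{Notation}

We write $M(n)$, $GL(n)$ and $O(n)$ for the real $n\times n$ matrices, the invertible ones and the orthogonal ones, and $\Herm(n)$ for the real vector space of complex Hermitian matrices. The symbol $*$ denotes the adjoint and a bar denotes entrywise conjugation. The unit sphere of $\R^m$ is $\Sph$, so that $\Sph=\{-1,1\}$ when $m=1$. The commutant in $M(n)$ of a set $\cA\subseteq M(n)$ is $\cA'$.

Pairs of matrices are multiplied componentwise. We abbreviate a pair of exponents as $\Xi=(E,H)$, and put $c^\Xi=(c^E,c^H)$. For a closed subgroup $\Gamma$ of $GL(m)\times GL(n)$, the Lie algebra is $T(\Gamma)$, and $\zz(\Gamma)$ is the vector space of pairs in $M(m)\times M(n)$ that commute with $\Gamma$. The admissible pairs form an open subset of $\zz(\Gamma)$, which contains $(I,\frac12I)$.

\subsection{Compact groups and matrix algebras}\label{ss:facts}

We shall use three standard facts about compact groups.
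\begin{itemize}
\item[(F1)] Each compact subgroup of $GL(m)\times GL(n)$ is conjugate to a subgroup of $O(m)\times O(n)$.
\item[(F2)] A compact Lie group has at most countably many conjugacy classes of closed subgroups (see \cite{P60}, Section 1.7).
\item[(F3)] In a compact Lie group, the intersection of any family of closed subgroups is already the intersection of finitely many of them. Indeed, a proper closed subgroup has smaller dimension or fewer components.
\end{itemize}

We also need the structure theorem for real matrix algebras (see \cite{W46}, Chapter III, and \cite{A75} for its use with invariant covariance matrices). Let $\cA\subseteq M(n)$ be an algebra which contains $I$ and is closed under $*$. There is then an isometric identification
\begin{equation}\label{e:wedderburn}
\R^n=\bigoplus_{i=1}^r\F_i^{\,\ell_i\times k_i},\qquad \F_i\in\{\R,\C,\Hq\},
\end{equation}
under which $\cA$ consists of the left multiplications by arbitrary $\ell_i\times\ell_i$ matrices over $\F_i$, chosen independently in each summand. Likewise, $\cA'$ consists of the right multiplications by $k_i\times k_i$ matrices, and $*$ corresponds to conjugate transposition. In particular, $\cA''=\cA$.

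The group $K=O(n)\cap\cA'$ is the product \eqref{e:K_intro}. We call any conjugate of it a \emph{classical group of type} $\{(\F_i,k_i,\ell_i)\}_{i=1}^r$. Since $U(k,\F)$ spans the $k\times k$ matrices over $\F$ as a real vector space, $K$ spans $\cA'$, and hence
\begin{equation}\label{e:bicomm}
(O(n)\cap\cA')'=\cA.
\end{equation}
It follows that two classical groups are conjugate exactly when they have the same type, regarded as an unordered list.

The two lines of \eqref{e:parity} have a simple meaning for $\cA$. Hermitian $\ell\times\ell$ matrices over $\F$ generate the whole real algebra of $\ell\times \ell$ matrices over $\F$ when $\ell\ge2$, but generate only $\R$ when $\ell=1$. Therefore,
\begin{equation}\label{e:parity_alg}
\begin{array}{rcl}
\mbox{every factor has $\F_i=\R$ or $\ell_i\ge2$}&\Longleftrightarrow&\cA\mbox{ is generated by its symmetric elements},\\[2pt]
\mbox{some factor has $\F_i\neq\R$ or $\ell_i\ge2$}&\Longleftrightarrow&\cA\mbox{ has a non-zero skew-symmetric element}.
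\end{array}
\end{equation}

\subsection{Saturated groups}

Let $\Gamma$ be a closed subgroup of $O(m)\times O(n)$. An element $(A,B)$ acts on $\theta\in\Sph$ as $A\theta$, and on $M\in\Herm(n)$ as $BMB^*$. We adjoin an involution $\sigma$, acting by
\[
\sigma\theta=-\theta,\qquad \sigma M=\overline M .
\]
It commutes with $\Gamma$, so the compact group $\widetilde\Gamma=\Gamma\times\{1,\sigma\}$ acts on both $\Sph$ and $\Herm(n)$. Let $V_\theta\subseteq\Herm(n)$ be the space of matrices fixed by the stabilizer of $\theta$ in $\widetilde\Gamma$.

\begin{definition}\label{d:sat}
The \emph{saturation} $\Gamma^s$ is the set of $(A,B)\in O(m)\times O(n)$ with the following property: for each $\theta\in\Sph$, there is $g\in\widetilde\Gamma$ such that
\[
A\theta=g\theta\qquad\mbox{and}\qquad BMB^*=gM\quad\mbox{for all }M\in V_\theta .
\]
The group $\Gamma$ is \emph{saturated} if $\Gamma^s=\Gamma$.
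\end{definition}

A dual description is more convenient in proofs. Let $\cV(\Gamma)$ be the real vector space of continuous functions $S:\Sph\to\Herm(n)$ such that $S(g\theta)=gS(\theta)$ for all $g\in\widetilde\Gamma$. In other words, $S(-\theta)=\overline{S(\theta)}$, and
\begin{equation}\label{e:equiv}
S(A\theta)=BS(\theta)B^*,\qquad\theta\in\Sph,
\end{equation}
for all $(A,B)\in\Gamma$. Averaging over $\widetilde\Gamma$ shows that the smooth elements of $\cV(\Gamma)$ form a uniformly dense subspace $\cV^\infty(\Gamma)$.

\begin{proposition}\label{p:dual}
A pair $(A,B)\in O(m)\times O(n)$ belongs to $\Gamma^s$ if and only if \eqref{e:equiv} holds for all $S\in\cV(\Gamma)$. Consequently, $\Gamma^s$ is a saturated compact group containing $\Gamma$, and $\Gamma_1\subseteq\Gamma_2$ implies $\Gamma_1^s\subseteq\Gamma_2^s$.
\end{proposition}

\begin{proof}
Let $(A,B)\in\Gamma^s$ and $S\in\cV(\Gamma)$. Since $S(\theta)\in V_\theta$, we have $S(A\theta)=S(g\theta)=gS(\theta)=BS(\theta)B^*$, with $g$ as in Definition \ref{d:sat}.

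Conversely, suppose that \eqref{e:equiv} holds on $\cV(\Gamma)$, and fix $\theta$. The function $\dist(\cdot,\widetilde\Gamma\theta)I$ lies in $\cV(\Gamma)$, so $A\theta=g\theta$ for some $g\in\widetilde\Gamma$. Given $M\in V_\theta$, the map $g'\theta\mapsto g'M$ is well defined and continuous on the orbit $\widetilde\Gamma\theta$. Extend it continuously to $\Sph$ and average over $\widetilde\Gamma$. This gives $S\in\cV(\Gamma)$ with $S(\theta)=M$, and hence $BMB^*=S(A\theta)=gM$.

The remaining statements follow, since the dual description gives $\cV(\Gamma^s)=\cV(\Gamma)$.
\end{proof}

\section{Spectral representations and symmetries}\label{s:spectral}

In Section \ref{ss:measure}, symmetries of an OFBF are translated into symmetries of its spectral measure, and the structure of $\cG(X)$ is determined. In Section \ref{ss:construct}, we go in the opposite direction and build fields from functions on the sphere.

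\subsection{The spectral measure and the full symmetry group}\label{ss:measure}

Let $X$ be an OFBF and let $R(t,s)=\mathbb EX(t)X(s)^*$. This function is continuous, and letting $c\to0$ in \eqref{e:oss} shows that $X(0)=0$ a.s. The next result is the form that the comparison argument of \cite{DP11} takes for fields; see also \cite{BDP14,DMP18}.

\begin{proposition}\label{p:spectral}
There is a unique measure $F$ on $\R^m\setminus\{0\}$ with Hermitian positive semidefinite values such that $\int\min(1,|x|^2)\tr F(\dd x)<\infty$, $F(-U)=\overline{F(U)}$ and
\begin{equation}\label{e:cov}
R(t,s)=\int(e^{\ii\langle t,x\rangle}-1)(e^{-\ii\langle s,x\rangle}-1)\,F(\dd x).
\end{equation}
A pair $(A,B)\in GL(m)\times GL(n)$ belongs to $\cG(X)$ if and only if
\begin{equation}\label{e:Finv}
F\bigl((A^*)^{-1}U\bigr)=BF(U)B^*
\end{equation}
for all Borel sets $U$ bounded away from the origin.
\end{proposition}

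\begin{proof}
By Yaglom's theorem \cite{Y57,Y87}, the covariance of a mean-square continuous real vector field which has stationary increments and vanishes at the origin is the sum of an integral of the form \eqref{e:cov} and a matrix-valued bilinear function $Q(t,s)$. Both $F$ and $Q$ are unique.

The field $X(A\,\cdot)$ has the data $F((A^*)^{-1}\,\cdot)$ and $Q(A\,\cdot,A\,\cdot)$, while $BX$ has the data $BFB^*$ and $BQB^*$. By uniqueness, the two fields have the same law if and only if their data agree. For $(A,B)=c^\Xi$, this gives
\[
Q(t,s)=c^{-H}Q(c^Et,c^Es)c^{-H^*}.
\]
By \eqref{e:adm}, $\|c^{-H}\|\,\|c^E\|\to0$ as $c\to0$. Hence $Q=0$, and both claims follow.
\end{proof}

We now define
\[
\Gamma(X)=\{(A,B)\in\cG(X):|\det B|=1\}.
\]
The averaging argument in part (iii) below is familiar from the theory of commuting exponents \cite{HJV86,DMP17}.

\begin{proposition}\label{p:structure}
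Let $X$ be an OFBF with exponents $\Xi=(E,H)$.
\begin{itemize}
\item[(i)] $\Gamma(X)$ is a compact normal subgroup of $\cG(X)$, and
\[
\Gd(X)=\{A:(A,I)\in\Gamma(X)\},\qquad \Gr(X)=\{B:(I,B)\in\Gamma(X)\}.
\]
\item[(ii)] The pairs $(E',H')$ which satisfy \eqref{e:oss} and $\tr H'=\tr H$ form the affine space $\Xi+T(\Gamma(X))$.
\item[(iii)] This space contains an admissible pair $\Xi_0$ that commutes with $\Gamma(X)$, and $\cG(X)$ is the direct product of $\{c^{\Xi_0}:c>0\}$ and $\Gamma(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
The set $\cG(X)$ is a closed subgroup of $GL(m)\times GL(n)$, and $\Gamma(X)$ is the kernel of the homomorphism $(A,B)\mapsto|\det B|$. Let $v(t)=\det R(t,t)$. This function is continuous, vanishes only at $0$ and satisfies $v(c^Et)=c^{2\tr H}v(t)$. Hence $\{v\le1\}$ is a compact neighborhood of the origin. For $(A,B)\in\cG(X)$, we have
\[
R(At,At)=BR(t,t)B^*,\qquad v(At)=(\det B)^2v(t).
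\]
If $(A,B)\in\Gamma(X)$, then $A$ maps $\{v\le1\}$ onto itself. Thus $|\det A|=1$ and $A$ ranges over a bounded set. The first identity, for one fixed $t\neq0$, then bounds $B$. This proves compactness. The second identity shows that $(I,B)\in\cG(X)$ forces $|\det B|=1$, which completes the proof of (i).

A pair satisfies \eqref{e:oss} exactly when it lies in $T(\cG(X))$, and $T(\Gamma(X))$ is the subspace of $T(\cG(X))$ on which the second component has trace zero. This gives (ii).

The affine space in (ii) is invariant under conjugation by $\Gamma(X)$. Let $\Xi_0$ be the Haar average of $\gamma\Xi\gamma^{-1}$ over $\gamma\in\Gamma(X)$. It lies in that space and commutes with $\Gamma(X)$. The difference $\Xi-\Xi_0\in T(\Gamma(X))$ commutes with $\Xi_0$ and has purely imaginary eigenvalues, so $\Xi_0$ is admissible. Finally, $\tr H>0$, so every element of $\cG(X)$ is uniquely of the form $c^{\Xi_0}\gamma$ with $\gamma\in\Gamma(X)$.
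\end{proof}

Passing from $X$ to $W_2X(W_1^{-1}\,\cdot)$ conjugates $\cG(X)$ by $(W_1,W_2)$. In view of (F1), it is therefore enough to study groups contained in $O(m)\times O(n)$.

\subsection{Fields with prescribed data on the sphere}\label{ss:construct}

Let $\Gamma$ be a closed subgroup of $O(m)\times O(n)$, and let $\Xi=(E,H)\in\zz(\Gamma)$ be admissible. Since $\Gamma$ is orthogonal, it also commutes with $(E^*,H^*)$. When constructing fields, we may assume that
\begin{equation}\label{e:accretive}
E+E^*\mbox{ is positive definite}.
\end{equation}
Indeed, $P=\int_0^1c^Ec^{E^*}c^{-1}\,\dd c$ is positive definite and satisfies $EP+PE^*=I$. Hence $P^{-1/2}EP^{1/2}$ has property \eqref{e:accretive}, and the change of coordinates $(P^{1/2},I)$ commutes with $\Gamma$.

Under \eqref{e:accretive}, the function $c\mapsto|c^{E^*}x|$ has a positive derivative for $x\neq0$. Each $x\ne0$ can thus be written uniquely as
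\[
x=\rho(x)^{E^*}\theta(x),\qquad \rho(x)>0,\quad\theta(x)\in\Sph,
\]
and these coordinates define a real-analytic diffeomorphism of $\R^m\setminus\{0\}$ onto $(0,\infty)\times\Sph$. For $S\in\cV(\Gamma)$, set
\begin{equation}\label{e:fS}
f_S(x)=\rho(x)^{-\tr E}\,\rho(x)^{-H}S(\theta(x))\,\rho(x)^{-H^*}.
\end{equation}
For $m=1$ and $E=1$, this is the spectral form found in \cite{DP11}. Note that $f_S=S$ on $\Sph$, and that
\begin{equation}\label{e:det}
\det f_S(x)=\rho(x)^{-\alpha}\det S(\theta(x)),\qquad\alpha=n\tr E+2\tr H>0.
\end{equation}
We say that a pair $(A,B)$ with $|\det A|=|\det B|=1$ \emph{preserves} a function $f$ if
\[
f\bigl((A^*)^{-1}x\bigr)=Bf(x)B^*,\qquad x\ne0.
\]
By \eqref{e:Finv}, if $X$ has a continuous spectral density $f$, then $\Gamma(X)$ is the set of pairs that preserve $f$.

\begin{proposition}\label{p:construct}
In the setting above, the following statements hold.
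\begin{itemize}
\item[(i)] If $S\in\cV(\Gamma)$ is positive definite at every point, then $f_S$ is the spectral density of an OFBF $X_S$ with exponents $\Xi$, and $\Gamma\subseteq\Gamma(X_S)$.
\item[(ii)] A pair that preserves $f_I$, the function \eqref{e:fS} with $S\equiv I$, lies in $O(m)\times O(n)$.
\item[(iii)] A pair in $O(m)\times O(n)$ that preserves $f_S$ satisfies \eqref{e:equiv}.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The shell $\{r\le\rho<2r\}$ has volume proportional to $r^{\tr E}$. Its contribution to $\int\min(1,|x|^2)\|f_S(x)\|\,\dd x$ is therefore at most a constant times $\min(1,\|r^{E}\|^2)\|r^{-H}\|^2$. By \eqref{e:adm}, these bounds are summable over $r\in2^{\mathbb Z}$. Also, $f_S(-x)=\overline{f_S(x)}$. Hence \eqref{e:cov}, with $F(\dd x)=f_S(x)\,\dd x$, is the covariance of a real, mean-square continuous Gaussian field with stationary increments. It is proper because $f_S$ is positive definite. The identity
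\[
c^{\tr E}f_S(c^{E^*}x)=c^{-H}f_S(x)c^{-H^*}
\]
gives \eqref{e:oss}. If $(A,B)\in\Gamma$, then $\rho(Ax)=\rho(x)$ and $\theta(Ax)=A\theta(x)$, and $B$ commutes with $H$ and $H^*$. Thus $(A,B)$ preserves $f_S$.

(ii) Taking determinants and using \eqref{e:det}, we obtain $\rho((A^*)^{-1}x)=\rho(x)$. Hence $(A^*)^{-1}$ maps $\Sph=\{\rho=1\}$ to itself, and $A$ is orthogonal. Since $f_I=I$ on $\Sph$, it follows that $BB^*=I$.

(iii) Restrict the identity $f_S(Ax)=Bf_S(x)B^*$ to $\Sph$.
\end{proof}

\section{Characterization of the full symmetry groups}\label{s:full}

We can now identify the groups $\Gamma(X)$. The theorem below also shows that each possible group is attained for almost every pair of exponents commuting with it.

\begin{theorem}\label{t:main}
For a closed subgroup $\Gamma$ of $O(m)\times O(n)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma=\Gamma(X)$ for some OFBF $X$;
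\item[(b)] $\Gamma$ is saturated;
\item[(c)] for Lebesgue almost every admissible $\Xi\in\zz(\Gamma)$, there is an OFBF $X$ with exponents $\Xi$ and $\Gamma(X)=\Gamma$, whose spectral density is smooth and positive definite on $\R^m\setminus\{0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly, (c) implies (a).

Assume (a), and let $F$ be the spectral measure of $X$. For a continuous real function $\chi$ with compact support in $(0,\infty)$, put
\[
u(x)=\int e^{-|x-y|^2}\chi(|y|)\,F(\dd y).
\]
By Proposition \ref{p:spectral}, $u(-x)=\overline{u(x)}$, and $u(Ax)=Bu(x)B^*$ for $(A,B)\in\Gamma$. Thus $\theta\mapsto u(r\theta)$ belongs to $\cV(\Gamma)$ for each $r\geq0$. Now take $(A,B)\in\Gamma^s$. Proposition \ref{p:dual} gives $u(Ax)=Bu(x)B^*$ for all $x$. This says that the finite measures $\chi(|y|)F(A\,\dd y)$ and $\chi(|y|)BF(\dd y)B^*$ have the same convolution with a Gaussian kernel, so they are equal. As $\chi$ is arbitrary, \eqref{e:Finv} holds and $(A,B)\in\Gamma(X)$. This proves (b).

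Assume (b). The proof of (c) has three steps: (i) choosing the exponents; (ii) excluding one larger group; (iii) excluding all of them.

\emph{Step (i).} For $\Xi\in\zz(\Gamma)$, let $\mathcal C(\Xi)$ be the family of compact subgroups of $GL(m)\times GL(n)$ which contain $\Gamma$ and are normalized by $c^\Xi$ for all $c>0$. By Proposition \ref{p:count} in the appendix, $\mathcal C(\Xi)$ is countable for almost every $\Xi$. Fix an admissible $\Xi$ with this property. The change of coordinates leading to \eqref{e:accretive} commutes with $\Gamma$, so it does not affect countability. We may therefore use the notation of Section \ref{ss:construct}.

\emph{Step (ii).} Let $\Lambda\in\mathcal C(\Xi)$ with $\Lambda\neq\Gamma$. Both components of each element of $\Lambda$ have determinant $\pm1$, by compactness. Consider
\[
\cV_\Lambda=\{S\in\cV^\infty(\Gamma):\mbox{every element of $\Lambda$ preserves $f_S$}\}.
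\]
This is a closed linear subspace of the Fr\'echet space $\cV^\infty(\Gamma)$. We claim that it is a proper subspace. Suppose not. Then it contains the constant function $I$, so $\Lambda\subseteq O(m)\times O(n)$ by Proposition \ref{p:construct}(ii). By Proposition \ref{p:construct}(iii), the elements of $\Lambda$ satisfy \eqref{e:equiv} for all $S\in\cV^\infty(\Gamma)$, and by density for all $S\in\cV(\Gamma)$. Hence $\Lambda\subseteq\Gamma^s=\Gamma$, a contradiction.

\emph{Step (iii).} The everywhere positive definite functions form a non-empty open subset of $\cV^\infty(\Gamma)$. By Baire's theorem, one of them, say $S$, lies in none of the countably many subspaces $\cV_\Lambda$ of step (ii). The group $\Gamma(X_S)$ contains $\Gamma$ by Proposition \ref{p:construct}(i). By Proposition \ref{p:structure}(i), it is compact and is normalized by $c^\Xi$. So it belongs to $\mathcal C(\Xi)$. Since its elements preserve $f_S$, the choice of $S$ leaves only the possibility $\Gamma(X_S)=\Gamma$.
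\end{proof}

The exceptional set of exponents in (c) is empty unless the group is transitive on the sphere. To show this, we place bumps on finitely many orbits. Spectral measures built from orbits were used for related purposes in \cite{DMP18}, following \cite{MV95}.

\begin{theorem}\label{t:every}
Let $\Gamma\subseteq O(m)\times O(n)$ be saturated, and suppose that $\widetilde\Gamma$ is not transitive on $\Sph$. Then the conclusion of Theorem \ref{t:main}(c) holds for every admissible $\Xi\in\zz(\Gamma)$.
\end{theorem}

\begin{proof}
We may assume \eqref{e:accretive}. The hypothesis forces $m\ge2$, so $\Sph$ is connected, and the orbits of $\widetilde\Gamma$ are compact submanifolds of lower dimension.

By Proposition \ref{p:dual} and (F3), there is a finite set $\mathcal S\subseteq\cV^\infty(\Gamma)$ such that $\Gamma$ consists of the orthogonal pairs satisfying \eqref{e:equiv} for all $S\in\mathcal S$. After adding multiples of $I$, these functions are positive definite. Since orbits are nowhere dense, we can choose distinct orbits $O_1,O_2,\dots$ of $\widetilde\Gamma$ and functions $S_1,S_2,\ldots\in\mathcal S$ so that $\bigcup_{i:S_i=S}O_i$ is dense in $\Sph$ for each $S\in\mathcal S$. The closed groups
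\[
\Gamma_i=\{(A,B)\in O(m)\times O(n):AO_i=O_i\mbox{ and }S_i(A\theta)=BS_i(\theta)B^*\mbox{ for }\theta\in O_i\}
\]
have intersection $\Gamma$, by continuity. By (F3), $\Gamma=\Gamma_1\cap\dots\cap\Gamma_k$ for some $k$.

Let $b(u)=\exp(1-1/(1-u^2))$ for $0\le u<1$ and $b(u)=0$ for $u\ge1$. Put $\beta_i(\theta)=b(\dist(\theta,O_i)/\delta)$, using the geodesic distance. For small $\delta>0$, the functions $\beta_1,\dots,\beta_k$ are smooth and $\widetilde\Gamma$-invariant, and have disjoint supports. Define
\[
S=I+\sum_{i=1}^k i\,\beta_i\,\frac{S_i}{\tr S_i}\in\cV^\infty(\Gamma),
\]
so that $I\le S\le(k+1)I$. Consider the sets
\[
L=\{x\ne0:\det f_S(x)\ge1\},\qquad
U=\{0<|x|\le1:\beta_i(\theta(x))=0\mbox{ for all }i\le k\}.
\]
By \eqref{e:det}, $U\subseteq L$, and the points of $L\setminus U$ satisfy $\rho(x)\le(k+1)^{n/\alpha}$ and $\dist(\theta(x),O_i)<\delta$ for some $i\le k$. Hence $\vol(L\setminus U)\to0$ as $\delta\to0$, whereas $L$ always contains the punctured unit ball. Fix $\delta$ so small that $\vol(U)>\frac12\vol(L)$.

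Let $(A,B)\in\Gamma(X_S)$. The map $(A^*)^{-1}$ preserves volume and maps $L$ onto itself. So the set of $x\in U$ with $(A^*)^{-1}x\in U$ has positive volume. Since $f_S=f_I$ on $U$, the identity
\[
f_I\bigl((A^*)^{-1}x\bigr)=Bf_I(x)B^*
\]
holds on this set. Both sides are real-analytic on the connected set $\R^m\setminus\{0\}$, so it holds everywhere. By Proposition \ref{p:construct}(ii) and (iii), the pair $(A,B)$ is orthogonal and satisfies \eqref{e:equiv} for $S$.

In particular, $A$ preserves the function $\tr S=n+\sum_i i\beta_i$. The orbit $O_i$ is exactly the set of points at which this function has a local maximum equal to $n+i$. Hence $AO_i=O_i$. On $O_i$, we have $S=I+iS_i/\tr S_i$, and $\tr S_i$ is constant there. It follows that $(A,B)\in\Gamma_i$ for each $i\le k$, and so $(A,B)\in\Gamma$. The reverse inclusion is Proposition \ref{p:construct}(i).
\end{proof}

The following example shows that the transitivity hypothesis cannot be dropped. It also exhibits a non-uniqueness of exponents that the groups \eqref{e:domran} do not detect.

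\begin{example}\label{ex:twist}
Let $m=n=2$, let $J$ be the rotation by $\pi/2$, and write $R_\varphi=e^{\varphi J}$. For an integer $k\ge1$, take
\[
\Gamma=\{(R_\varphi,\pm R_{k\varphi}):\varphi\in\R\}.
\]
Parameterize $\Sph$ by the angle $\varphi$. Then $\cV(\Gamma)$ consists of the functions $S(\varphi)=R_{k\varphi}MR_{-k\varphi}$ with $M$ real and symmetric. Let $(A,B)\in\Gamma^s$. After multiplying by an element of $\Gamma$, we may assume that $A$ fixes the point $\varphi=0$. Then $B$ commutes with every $M$, so $B=\pm I$. The map $A$ cannot be the reflection $\varphi\mapsto-\varphi$, since the functions $S$ are not all even in $\varphi$. Hence $\Gamma$ is saturated, and $\Gamma=\Gamma(X)$ for some OFBF $X$.

Here $\Gd(X)$ is cyclic of order $2k$ and $\Gr(X)=\{\pm I\}$. By Proposition \ref{p:structure}(ii), each exponent of $X$ determines the other. Nevertheless, $(E+aJ,H+kaJ)$ is a pair of exponents for every $a\in\R$.

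No such field has the exponents $(I,hI)$. If it did, the measure $|x|^{2h}R_{-k\varphi}F(\dd x)R_{k\varphi}$, where $\varphi=\arg x$, would be invariant under rotations and dilations. The spectral density would then be $|x|^{-2-2h}S(\varphi)$ with $S\in\cV(\Gamma)$. Choose $\varphi_0$ such that $S(\varphi_0)$ is diagonal. The reflection in the direction $\varphi_0$, paired with $B=\diag(1,-1)$, preserves this density and is not in $\Gamma$.
\end{example}

\section{Domain and range symmetry groups}\label{s:pairs}

We turn to the problem left open in \cite{DMP18}. The necessity of conditions (i) and (ii) below is essentially contained in \cite{DP12,DMP18}. What is new is that (iii) is the only further restriction, in every dimension.

\begin{theorem}\label{t:pairs}
Let $G\subseteq GL(m)$ and $K\subseteq GL(n)$ be compact groups. There is an OFBF $X$ with $\Gd(X)=G$ and $\Gr(X)=K$ if and only if
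\begin{itemize}
\item[(i)] $G$ is maximal;
\item[(ii)] $K$ is a classical group;
\item[(iii)] the type of $K$ satisfies \eqref{e:parity}.
\end{itemize}
In that case, $X$ can be chosen with a spectral density that is smooth and positive definite on $\R^m\setminus\{0\}$.
\end{theorem}

\begin{proof}
The statement is invariant under conjugation of $G$ and of $K$. In both directions, we shall arrange that $G\subseteq O(m)$ and $K\subseteq O(n)$. The commutant $\cA=K'$ is then closed under $*$. The space $\cV(G\times K)$ consists of the continuous functions $S=S_1+\ii S_2$ which are constant on the orbits of $G$ and satisfy
\begin{equation}\label{e:VGK}
\begin{array}{l}
S_1\mbox{ is even, and its values are symmetric elements of }\cA,\\[2pt]
S_2\mbox{ is odd, and its values are skew-symmetric elements of }\cA.
\end{array}
\end{equation}

\emph{Necessity.} Choose coordinates in which $\Gamma(X)\subseteq O(m)\times O(n)$. Since $G\times K\subseteq\Gamma(X)$, Proposition \ref{p:dual} and Theorem \ref{t:main} give $(G\times K)^s\subseteq\Gamma(X)$. Consequently:
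\begin{itemize}
\item $G$ contains each $A\in O(m)$ such that $S(A\,\cdot)=S$ for all $S\in\cV(G\times K)$;
\item $K$ contains each $B\in O(n)$ that commutes with the values of all $S\in\cV(G\times K)$.
\end{itemize}
A linear map with $Ax\in Gx$ for all $x$ is orthogonal and is covered by the first statement. This proves (i). The second statement gives $O(n)\cap\cA'\subseteq K$. The opposite inclusion is trivial, which proves (ii).

If $\cA$ has no non-zero skew-symmetric element, then every $S$ in \eqref{e:VGK} is even, and hence $-I\in G$. By \eqref{e:parity_alg}, this is the second line of \eqref{e:parity}. Suppose next that $-I\in G$. Then $S_2$ is both even and odd, so it vanishes. Hence $K\supseteq O(n)\cap\cB'$, where $\cB$ is the algebra generated by the symmetric elements of $\cA$. Taking commutants and applying \eqref{e:bicomm} to $\cB$, we find that $\cA\subseteq\cB$. By \eqref{e:parity_alg}, this is the first line of \eqref{e:parity}.

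\emph{Sufficiency.} By (ii) and \eqref{e:bicomm}, we may assume that $K=O(n)\cap\cA'$. The group $\Gamma=(G\times K)^s$ is saturated, so Theorem \ref{t:main} provides an OFBF $X$ with $\Gamma(X)=\Gamma$ and a spectral density of the required kind. Clearly, $G\subseteq\Gd(X)$ and $K\subseteq\Gr(X)$. For the reverse inclusions, let $(A,I)\in\Gamma$ and $(I,B)\in\Gamma$.

Let $\phi$ denote a continuous real $G$-invariant function on $\Sph$. If $\phi$ is even, then $\phi I\in\cV(G\times K)$, so $\phi(A\,\cdot)=\phi$. The symmetric elements of $\cA$ are constant functions in $\cV(G\times K)$, so $B$ commutes with them.

If $-I\in G$, then every $\phi$ is even, and the symmetric elements generate $\cA$ by (iii). Thus $A$ preserves every $\phi$ and $B$ commutes with $\cA$.

If $-I\notin G$, we reach the same conclusion by using the functions $\ii\phi J\in\cV(G\times K)$, where $\phi$ is odd and $J\in\cA$ is skew-symmetric. By (iii), we can take $J\ne0$. Hence $A$ preserves every odd $\phi$, and therefore every $\phi$. By (i), there is $\theta_0$ with $-\theta_0\notin G\theta_0$. So
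\[
\phi=\dist(\cdot,-G\theta_0)-\dist(\cdot,G\theta_0)
\]
is odd, $G$-invariant and non-zero. Hence $B$ commutes with every skew-symmetric $J\in\cA$, and therefore with $\cA$.

In both cases, $B\in O(n)\cap\cA'=K$. Since the functions $\phi$ separate the orbits of $G$, we also have $A\theta\in G\theta$ for all $\theta$. By (i), $A\in G$.
\end{proof}

The first consequence concerns OFBMs. It extends the classification in \cite{DP12} from $n\le3$ to all $n$.

\begin{corollary}\label{c:ofbm}
The range symmetry groups of $\R^n$-valued OFBMs are exactly the classical groups. Those of time-reversible OFBMs are exactly the classical groups in which every factor has $\F_i=\R$ or $\ell_i\geq2$. The number $a_n$ of conjugacy classes of range symmetry groups is given by
\begin{align*}
1+\sum_{n\ge1}a_nz^n&=\prod_{k,\ell\ge1}\frac{1}{(1-z^{k\ell})(1-z^{2k\ell})(1-z^{4k\ell})}\\
&=1+z+4z^2+6z^3+18z^4+26z^5+63z^6+\cdots .
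\end{align*}
\end{corollary}

\begin{proof}
For $m=1$, the exponents can be divided by $E$, and time-reversibility means that $-1\in\Gd$. Both subgroups of $O(1)$ are maximal, and every type satisfies at least one of the two conditions in \eqref{e:parity}. Theorem \ref{t:pairs} gives the first two claims. By \eqref{e:wedderburn}, $a_n$ is the number of unordered lists of triples $(\F_i,k_i,\ell_i)$ with $\sum_ik_i\ell_i\dim_\R\F_i=n$, which gives the product formula.
\end{proof}

For $m\geq2$, matrix exponents are needed only when the domain group is as large as possible.

\begin{corollary}\label{c:scalar}
Let $m\ge2$ and $h\in(0,1)$, and let $(G,K)$ satisfy the conditions of Theorem \ref{t:pairs}. The pair is attained by an OFBF with exponents $(I,hI)$ if and only if $G$ is not conjugate to $O(m)$ or $K$ is conjugate to $O(n)$.
\end{corollary}

\begin{proof}
Take $G\subseteq O(m)$ and $K\subseteq O(n)$. If $G\neq O(m)$, then $G$ is not transitive on $\Sph$, by maximality. Its orbits then have lower dimension than $\Sph$. For $\Gamma=(G\times K)^s$, the orbits of $\widetilde\Gamma$ are the sets $G\theta\cup(-G\theta)$, so $\widetilde\Gamma$ is not transitive either. We can therefore use Theorem \ref{t:every} with $\Xi=(I,hI)$ in the proof of Theorem \ref{t:pairs}.

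If $G=O(m)$ and the exponents are $(I,hI)$, then $|x|^{2h}F(\dd x)$ is invariant under $O(m)$ and under dilations. Hence $F(\dd x)=M|x|^{-m-2h}\,\dd x$ with $M$ real and positive definite. All such $M$ are possible, and the range group is $M^{1/2}O(n)M^{-1/2}$.
\end{proof}

\begin{example}
Let $m=n=3$. Every finite group is maximal, because $\R^m$ is not a finite union of proper subspaces $\ker(A-g)$. An infinite closed subgroup of $O(3)$ has $SO(3)$, or the rotations about an axis, as its identity component. Inspecting the orbits shows that the infinite maximal groups are, up to conjugacy, $O(3)$, $O(2)\times O(1)$ and $O(2)\times\{1\}$. The six classical groups combine with the maximal groups $G$ as follows.
\[
\begin{array}{l|c|c}
K & -I\in G & -I\notin G\\ \hline
\{\pm I\} & \mbox{yes} & \mbox{yes}\\
\{\pm I_2\}\times O(1) & \mbox{yes} & \mbox{yes}\\
SO(2)\times O(1) & \mbox{no} & \mbox{yes}\\
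O(1)\times O(1)\times O(1) & \mbox{yes} & \mbox{no}\\
O(2)\times O(1) & \mbox{yes} & \mbox{no}\\
O(3) & \mbox{yes} & \mbox{no}
\end{array}
\]
\end{example}

\begin{example}
Quaternionic factors first appear for $n=4$. Identify $\R^4$ with $\Hq$, and let $L_1$ and $L_2$ be the left multiplications by two orthogonal imaginary unit quaternions. Take $m=1$, $E=1$, $H=hI+L_2$ with $h\in(0,1)$, and $S(\pm1)=I\pm\frac{\ii}{2}L_1$. Since $L_1L_2=-L_2L_1$, formula \eqref{e:fS} gives
\[
f_S(x)=x^{-1-2h}\Bigl(I+\frac{\ii}{2}L_1e^{2(\log x)L_2}\Bigr),\qquad x>0 .
\]
A range symmetry must be orthogonal and must commute with $L_1$ and $L_1L_2$. Hence $\Gr$ is the group $Sp(1)$ of right multiplications by unit quaternions. By Corollary \ref{c:ofbm}, no time-reversible OFBM in $\R^4$ has this group.
\end{example}

\begin{remark}
The group $\Gamma(X)$ is sometimes forced to be larger than $\Gd\times\Gr$. Suppose that every factor of $K=\Gr(X)$ has $\ell_i=1$ and $\F_i\in\{\R,\C\}$. In the coordinates \eqref{e:wedderburn}, let $C$ be complex conjugation on each summand. Then $CaC^*=a^*$ for all $a\in\cA$, so $(-I,C)\in(\{I\}\times K)^s$ by \eqref{e:VGK}. Every OFBF with such a range group therefore satisfies $X(-\,\cdot)\eqL CX$, even if $-I\notin\Gd(X)$.
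\end{remark}

\begin{remark}
The strict inequalities in \eqref{e:adm} are needed in Theorem \ref{t:pairs}, and we do not classify the boundary cases. For instance, identify $\R^2$ with $\C$ and let $X(t)=\zeta t$, where $\zeta$ is a standard complex Gaussian variable. This field is proper, has stationary increments and satisfies \eqref{e:oss} with $E=H=I$. Its domain and range groups both equal $SO(2)$, which is not maximal. The reason is that its covariance consists entirely of the bilinear term that \eqref{e:adm} eliminates in Proposition \ref{p:spectral}.
\end{remark}

\appendix
\section{Compact groups normalized by a generic scaling}\label{a:count}

The following result was used in step (i) of the proof of Theorem \ref{t:main}.

\begin{proposition}\label{p:count}
Let $\Gamma$ be a compact subgroup of $GL(m)\times GL(n)$. For Lebesgue almost every $\Xi\in\zz(\Gamma)$, only countably many compact subgroups of $GL(m)\times GL(n)$ contain $\Gamma$ and are normalized by $c^\Xi$ for all $c>0$.
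\end{proposition}

\begin{proof}
Let $Z$ be the centralizer of $\Gamma$ in $GL(m)\times GL(n)$. It is the open set of invertible elements of $\zz(\Gamma)$, and its Lie algebra is $\zz(\Gamma)$.

\emph{Step (i): the compact groups containing $\Gamma$ form countably many classes under conjugation by $Z$.} By (F1) and (F2), it is enough to consider the conjugates $g\Lambda g^{-1}\supseteq\Gamma$ of one compact group $\Lambda$. Each such $g$ defines a continuous homomorphism
\[
\psi_g:\Gamma\to\Lambda,\qquad\psi_g(\gamma)=g^{-1}\gamma g .
\]
Its graph is a closed subgroup of $\Gamma\times\Lambda$. By (F2), these graphs fall into countably many conjugacy classes. Suppose that conjugation by $(\gamma_0,\lambda_0)$ carries the graph of $\psi_g$ to that of $\psi_{g'}$. Then $\psi_{g'}=\lambda\psi_g\lambda^{-1}$, where $\lambda=\lambda_0\psi_g(\gamma_0)^{-1}\in\Lambda$. This says that $z=g'\lambda g^{-1}$ belongs to $Z$. Since $z(g\Lambda g^{-1})z^{-1}=g'\Lambda g'^{-1}$, the claim follows.

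\emph{Step (ii): each class contributes countably many groups for almost every $\Xi$.} Fix a compact group $\Lambda\supseteq\Gamma$, and let
\[
N=\{z\in Z:z\Lambda z^{-1}=\Lambda\}.
\]
This is a closed subgroup of $Z$, and the $Z$-conjugates of $\Lambda$ are parameterized by the manifold $Z/N$. The group $z\Lambda z^{-1}$ is normalized by all $c^\Xi$ if and only if $z^{-1}c^\Xi z\in N$ for all $c>0$, that is, if and only if $\Xi\in zT(N)z^{-1}$. The set
\[
\mathcal M=\{(zN,\Xi)\in(Z/N)\times\zz(\Gamma):\Xi\in zT(N)z^{-1}\}
\]
is a smooth vector bundle over $Z/N$ with fibers of dimension $\dim N$. It is therefore a second countable manifold of dimension
\[
(\dim Z-\dim N)+\dim N=\dim\zz(\Gamma).
\]
By Sard's theorem, almost every $\Xi$ is a regular value of the projection $\mathcal M\to\zz(\Gamma)$. As the dimensions are equal, the preimage of a regular value is discrete, and hence countable. This preimage is in bijection with the set of $Z$-conjugates of $\Lambda$ that are normalized by all $c^\Xi$.

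Discarding one null set for each of the countably many classes in step (i) completes the proof.
\end{proof}

\end{document}
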